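\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[text={16cm,24cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Draws in two-dimensional percolation games]{Draws in two-dimensional percolation games involving several-generation-jump moves}
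\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The percolation game on $\Z^2$ with unit steps is almost surely not drawn, however rare the traps. We show that this fails as soon as a move may jump several generations. Among all planar trapping games in which a player may stop a jump early, the unit-step game is the only one without draws at small trap density. For every $k\ge2$, the $k$-jump normal and mis\`ere games on oriented percolation clusters in $\Z^2$ also have draws. It follows that uniqueness of the associated hard-core Gibbs measure does not rule out draws, which answers a question of Holroyd, Marcovici and Martin. For jumps of length at most $k$, we show that the density of open sites needed for a draw is of order $k^{-2}$. We also find the limiting outcome probabilities on spread-out planar boards that converge locally to a Galton-Watson tree. They are given by a fixed point of the tree recursion, selected by a variational principle. For Poisson offspring the planar threshold converges to the tree threshold $e$, whereas for other offspring distributions the planar and tree draw probabilities can differ by almost $1$.
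\end{abstract}

\keywords{two-player combinatorial games; percolation games; normal games; mis\`ere games; draws; Galton-Watson trees; hard-core model; fixed points}

\maketitle

\section{Introduction}\label{sec:intro}
The basic question about a combinatorial game on an infinite random graph is whether optimal play can go on for ever. Holroyd and Martin \cite{HM} answered it for Galton-Watson (GW) trees, and Bhasin and Podder \cite{BP} studied how the answer changes when a move may carry the token down as many as $k$ generations. On the oriented square lattice, Holroyd, Marcovici and Martin \cite{HMM} proved that any positive density of traps eliminates draws, while draws do occur on certain lattices of dimension three or more. Later results on planar games \cite{BKPR1,BKPR2,CMP} have also been proofs that there are no draws. This fits the usual expectation for noisy one-dimensional systems, since the outcomes along successive diagonals of $\Z^2$ form such a system.

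We put the question of \cite{BP} to the lattice: \emph{what happens in the plane when a move may span several generations?} On trees, longer jumps shift a phase transition that is already present. In the plane, they turn out to create one.

\subsection{Introduction to the games}\label{subsec:games}
Two players, P1 and P2, alternately move a token along the edges of a random directed graph that is known to both. P1 starts. At a vertex with no outgoing edge the game stops, and the rules declare the player whose turn it is to be the loser (as in a \emph{normal} game) or the winner (as in a \emph{mis\`ere} game). The game is \emph{drawn} if neither player can force a win.

The \emph{generation} of a site $x=(x_1,x_2)\in\Z^2$ is $t(x)=x_1+x_2$. A \emph{move set} is a finite set $S\subset\N_0^2\setminus\{0\}$, and the sites of $x+S$ are the \emph{options} of $x$. We call $S$ a \emph{jump set} if it contains $(1,0)$ and $(0,1)$ and a jump may always be stopped early: if $s\in S$ and $0\le s'\le s$ coordinatewise, then $s'\in S\cup\{0\}$. The main examples are
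\[
S_k=\{s\in\N_0^2:\ 1\le s_1+s_2\le k\}.
\]

In the \emph{trapping game} of \cite{HMM}, each site is independently a \emph{trap} with probability $p$, and is \emph{open} otherwise. From an open site the token may be moved to any option, and a player who moves it to a trap loses. We write $d(S,p)$ for the probability that the game started at the origin is drawn, given that the origin is open.

More generally, give the sites i.i.d.\ labels, one value of which, called \emph{ordinary}, has probability $1-p$. A \emph{$(p,r)$-perturbation} of $S$ is a game in which the legal moves from $x$ form a subset of $x+S$, and form all of $x+S$ whenever every label within distance $r$ of $x$ is ordinary. Apart from this, the legal moves and the verdicts at sites with no legal move may be any measurable functions of the labels. Examples are the trapping game and the game with traps and targets of \cite{HMM}. So are the $k$-jump normal and mis\`ere games of \cite{BP} played on oriented site or bond percolation in $\Z^2$, where a move follows an open directed path of length between $1$ and $k$.

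Our last family links the plane to trees. Let $\chi$ be a distribution on $\N_0$ with $0<\chi(0)<1$, and let $k,R\in\N$. The \emph{spread-out board} $\mathcal B(\chi,k,R)$ has sites $(x,t)\in\Z^2$, where $t$ is now the generation. Each site independently sends out a $\chi$-distributed number of arrows, whose endpoints are independent and uniform in
\[
\{(y,t+j):\ |y-x|\le R,\ 1\le j\le k\}.
\]
A move follows one arrow, and so jumps between $1$ and $k$ generations. As $R\to\infty$, the part of the board reachable from a site converges locally to the GW tree with offspring distribution $\chi$.

\subsection{Motivations for studying these games}\label{subsec:motivation}
The first motivation is to find out what prevents draws in the plane. If every move advances one generation, the generation tells us whose turn it is. Each player then has her own set of sites, and translating by a move exchanges the two sets. When moves have different lengths, either player may have to move from a given site. The fact that two losing sites are never joined by a move then constrains the winner's strategy.

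The effect is easy to see for $S_2$. Suppose that the origin is a loss for the player to move and that there are no traps nearby. Her opponent must answer each of her moves by moving to another losing site. Can the opponent always stay in the half-plane $\{x_1\le x_2\}$? The move to $(2,0)$ would have to be answered at $(2,2)$. The move to $(1,0)$ would have to be answered at $(1,2)$, because $(1,1)$ is an option of the origin. But $(1,2)$ and $(2,2)$ are joined by a move, so they cannot both be losing. Thus the losing player can force the token to drift sideways, in whichever direction she likes. We shall see that this lets her avoid sparse traps for ever.

The second motivation is to learn whether computations on trees, such as those in \cite{HM,BP}, say anything about games in low dimension. The outcome of a game is not a local property, so local convergence does not settle this. A related question, raised in \cite{BP}, is what meaning can be given to the fixed points of a tree recursion other than the one that describes the game on the tree. For the one-step recursion, Theorems~\ref{thm:maxwell} and \ref{thm:examples} show that such a fixed point can describe the game in the plane.

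\subsection{Notations and some definitions}\label{subsec:notation}
Distances in $\Z^2$ are measured in the $\ell^1$ norm $|\cdot|$, and inequalities between sites are coordinatewise. We write $\LL$, $\WW$ and $\DD$ for the sets of initial sites from which P1 loses, wins and draws. The sets $\LL_T$, $\WW_T$ and $\DD_T$ refer to the game with \emph{horizon} $T$, in which all sites of generation at least $T$ are declared drawn. A site below the horizon with at least one legal move is in $\WW_T$ if and only if some legal move leads to $\LL_T$, and is in $\LL_T$ if and only if all legal moves lead to $\WW_T$. Since out-degrees are finite, a player who can win can do so in a bounded number of moves \cite[Proposition 7]{HM}. Hence
\begin{equation}\label{eq:horizon}
\LL_T\uparrow\LL,\qquad \WW_T\uparrow\WW,\qquad \DD_T\downarrow\DD\qquad\text{as }T\to\infty .
\end{equation}

A family of events indexed by $\Z$ or $\Z^2$ is \emph{$\Delta$-dependent} if subfamilies whose index sets are at $\ell^\infty$ distance more than $\Delta$ are independent. For an interval $I=[y,y']$ we put $I^{+s}=[y-s,y'+s]$ and $I^{-s}=[y+s,y'-s]$.

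\subsection{Main results}\label{subsec:results}
By \cite[Theorem 1]{HMM}, $d(S_1,p)=0$ for all $p\in(0,1)$. Our first theorem says that no other jump set behaves in this way.

\begin{theorem}\label{thm:all}
For every jump set $S\ne S_1$, we have $d(S,p)\to1$ as $p\downarrow0$.
\end{theorem}

For instance, adding the single diagonal move $(1,1)$ to $S_1$ produces draws. For most jump sets, the nature of the random defects is irrelevant. The possible exceptions are the \emph{hooks}
\[
\mathcal H(\theta,\tau)=\{s\ne0:\ 0\le s\le\tau\theta,\ s\not\ge\theta\},\qquad \theta\in\N^2,\ \tau\in\N .
\]
We have $S_1=\mathcal H((1,1),1)$, and $S_k$ is not a hook when $k\ge2$.

\begin{theorem}\label{thm:robust}
Let $S$ be a jump set that is not a hook. For all $r\ge0$ and $\delta>0$ there is $p_0>0$ such that every $(p,r)$-perturbation of $S$ with $p\le p_0$ is drawn from the origin with probability at least $1-\delta$. In particular, for every $k\ge2$, the $k$-jump normal and mis\`ere games on oriented site or bond percolation in $\Z^2$ have draws when the percolation parameter is close enough to $1$.
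\end{theorem}

The draws found in \cite{HMM} come from the hard-core model. Suppose that a directed graph is divided into layers indexed by $\Z$, and that every edge advances between $1$ and $m-1$ layers. Suppose also that some automorphism $\phi$ advances every layer by $m$, and that the out-neighbours of each $x$ are exactly the in-neighbours of $\phi(x)$. Let $\Gamma$ be the undirected graph induced on $m$ consecutive layers. Theorem 2 of \cite{HMM} states that the trapping game has draws if the hard-core model on $\Gamma$ with activity $(1-p)/p$ has several Gibbs measures. The converse is shown there to hold for $m=2$ and is left open in general.

\begin{corollary}\label{cor:converse}
The converse is false for $m=3$. The move set $S=\{(1,0),(2,0),(0,1),(1,1)\}$ satisfies the above assumptions and its hard-core model has a unique Gibbs measure at every activity, yet $d(S,p)>0$ for all small $p$.
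\end{corollary}

When jumps are long, draws survive even if almost all sites are traps. It suffices that the mean number of open options exceeds an absolute constant.

\begin{theorem}\label{thm:largek}
For every $\delta>0$ there is $\lambda_0$, not depending on $k$, such that $d(S_k,p)\ge1-\delta$ whenever $(1-p)k^2\ge\lambda_0$. On the other hand, $d(S_k,p)=0$ whenever $0<(1-p)k^2<1/2$.
\end{theorem}

We turn to spread-out boards. Let $G$ be the generating function of $\chi$, and set
\[
f(u)=G(1-u)\ \text{ for the normal game},\qquad f(u)=G(1-u)-\chi(0)\ \text{ for the mis\`ere game}.
\]
The function $f$ is continuous and strictly decreasing on $[0,1]$, and maps $(0,1)$ analytically into itself. Since $f(f(0))>0$ and $f(f(1))<1$, the map $f\circ f$ has finitely many fixed points, all in $(0,1)$. On the GW tree, the smallest of them is the probability that P1 loses, and the largest is the probability that she does not win \cite[Theorem 1]{HM}. With $F(s)=\int_0^sf$, define
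\begin{equation}\label{eq:M}
M(s)=sf(s)-F(s)-F(f(s)),\qquad\text{so that}\qquad M'(s)=\big(f(f(s))-s\big)\,|f'(s)| .
\end{equation}
Every maximizer $s$ of $M$ on $[0,1]$ is a fixed point of $f\circ f$, and $f(s)$ is then a maximizer too.

\begin{theorem}\label{thm:maxwell}
Let $k\ge2$. Suppose that the only maximizers of $M$ are $\alpha$ and $\beta=f(\alpha)$, where $\alpha\le\beta$. As $R\to\infty$, the probabilities that P1 loses, wins and draws on $\mathcal B(\chi,k,R)$ converge to $\alpha$, $1-\beta$ and $\beta-\alpha$ respectively.
\end{theorem}

Thus the tree selects the outermost fixed points, and the plane selects those at which $M$ is largest. The two choices may or may not agree.

\begin{theorem}\label{thm:examples}
Let $k\ge2$ and consider the normal game.
\begin{enumerate}[\rm(i)]
\item Let $\chi$ be Poisson$(\lambda)$. For every $\lambda>0$, the outcome probabilities on $\mathcal B(\chi,k,R)$ converge to those on the GW tree. For all large $R$, the draw probability is zero if $\lambda<e$ and positive if $\lambda>e$.
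\item For every $\delta>0$ there is a finitely supported $\chi$ for which the draw probability exceeds $1-\delta$ on the GW tree, but tends to $0$ on $\mathcal B(\chi,k,R)$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $\{p:d(S,p)>0\}$ is an interval. For move sets that are not jump sets we have only a sufficient condition for draws (Proposition~\ref{prop:criterion}). Theorem~\ref{thm:maxwell} makes no claim for $k=1$, or when $M$ has further maximizers.
\end{remark}

\subsection{A brief discussion of the literature}\label{subsec:literature}
The proof in \cite{HMM} that the unit-step game has no draws uses a weight function for an associated probabilistic cellular automaton (PCA). Bhasin, Karmakar, Podder and Roy extended this method to games with three collinear moves \cite{BKPR1}, and to a range of parameters in the unit-step game with labels on both sites and edges \cite{BKPR2}. Casse, Marcovici and Poutrel \cite{CMP} gave a proof by random walks for two and three collinear moves. We know of no earlier example of a percolation game on $\Z^2$ with draws at a positive density of traps.

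In the language of PCAs, drawn sites are the undetermined cells of the envelope automaton of Bu\v si\'c, Mairesse and Marcovici \cite{BMM}. They observed, using other rules, that an ergodic PCA can have a non-ergodic envelope. The principle that linear erosion of finite islands gives stability under small noise is due to Toom \cite{Toom}. We implement it by the standard comparison with oriented percolation \cite{Durrett,LSS}. Semikernels, which we use to test for erosion, are a classical notion in the theory of digraphs \cite{GN}.

Selection of a fixed point by a potential is known in coding theory as threshold saturation or Maxwell saturation; see Kudekar, Richardson and Urbanke \cite{KRU} and Yedla, Jian, Nguyen and Pfister \cite{YJNP}. Lemma~\ref{lem:barrier} is a version of their result, which we prove in the form we need with a pinned iteration in the style of Weinberger \cite{Weinberger}. That theory alone gives no draws, because the symmetry between the players makes the potential equal at $(\alpha,\beta)$ and $(\beta,\alpha)$. Lemma~\ref{lem:frustration} shows that several-generation jumps break this tie. Finally, for the normal game, $M$ is up to an affine change the function whose maximum gives the matching number of a sparse random graph in the work of Bordenave, Lelarge and Salez \cite{BLS}.

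\subsection{Organization of the paper}
Two comparison lemmas are given in \S\ref{sec:comparison}. Theorem~\ref{thm:robust} is proved in \S\ref{sec:robust}, Theorem~\ref{thm:all} and Corollary~\ref{cor:converse} in \S\ref{sec:hooks}, Theorem~\ref{thm:largek} in \S\ref{sec:largek}, Theorem~\ref{thm:maxwell} in \S\ref{sec:maxwell} and Theorem~\ref{thm:examples} in \S\ref{sec:examples}. Lemmas~\ref{lem:perc} and \ref{lem:barrier} are proved in the Appendix.

\section{Two comparison lemmas}\label{sec:comparison}
Outcomes are computed backwards from the horizon. The first lemma says that a property which tends to spread during this computation is likely to reach the origin.

\begin{lemma}\label{lem:perc}
For all $\Delta\in\N$ and $\delta>0$ there is $\epsilon>0$ with the following property. Let $C_{i,j}$ and $E_{i,j}$ be events such that
\[
C_{i,j}\cap E_{i,j}\subset C_{i-1,j-1}\cap C_{i+1,j-1}\qquad(i\in\Z,\ 1\le j\le n).
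\]
Then $\Prob[C_{0,0}]\ge1-\delta$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The $E_{i,j}$ are $\Delta$-dependent and have probability at least $1-\epsilon$, and every $C_{i,n}$ is certain.
\item There are $\sigma$-fields $\F_n\subset\dots\subset\F_0$ with $C_{i,n}\in\F_n$ and $E_{i,j}\in\F_{j-1}$. Given $\F_j$, the events $(E_{i,j})_{i}$ are $\Delta$-dependent and have probability at least $1-\epsilon$. The events $(C_{i,n})_i$ are $\Delta$-dependent and have probability at least $\sigma>0$, and $n\ge n_0(\Delta,\delta,\sigma)$.
\end{enumerate}
\end{lemma}

The second lemma makes use of sideways drift. Fix a linear functional $\zeta$ on $\mathbb R^2$, real numbers $0<g\le w$, and $h\in\N$. \emph{Row} $j$ is the set of sites with $jh\le t<(j+1)h$. The \emph{cell} $Q_{i,j}$ consists of the sites of row $j$ with $iw\le\zeta<(i+1)w$.

\begin{lemma}\label{lem:gap}
For all $\Delta\in\N$ and $\delta>0$ there is $\epsilon>0$, depending on nothing else, with the following property. Suppose that each cell is \emph{regular} with probability at least $1-\epsilon g/w$, and that these events are $\Delta$-dependent. Let $\Lambda\subset\{t<T\}$ be a random set such that, for every $x\in\Lambda$ in a regular cell, there are $y^+,y^-\in\Lambda$ with
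\begin{equation}\label{eq:drift}
0<t(y^\pm-x)\le h\qquad\text{and}\qquad g\le\pm\,\zeta(y^\pm-x)\le w .
\end{equation}
Then, with probability at least $1-\delta$, no site of $\Lambda$ satisfies $|\zeta|\le2w$ and $0\le t<h$.
\end{lemma}

\begin{proof}
Call an interval $I$ \emph{free} in a row if no site of $\Lambda$ in that row has $\zeta\in I$. Suppose that $I$ has length at least $2w$ and is free in row $j+1$, and that all sites of row $j$ with $\zeta\in I^{+g}$ lie in regular cells. We claim that $I^{+g}$ is free in row $j$. If not, choose $x\in\Lambda$ in row $j$ with $\zeta(x)\in I^{+g}$ and $t(x)$ maximal. If $\zeta(x)$ is at most the midpoint of $I$, then $\zeta(y^+)\in I$; otherwise $\zeta(y^-)\in I$. This new site lies in row $j$ or $j+1$, which contradicts the choice of $x$ or the assumption on $I$.

Let $N=\lceil w/g\rceil$, so that $w\le Ng\le2w$. Let $C_{i,j}$ be the event that $[(i-2)w,(i+2)w]$ is free in row $jN$. Let $E_{i,j}$ be the event that the $9N$ cells $Q_{i',j'}$ with $|i'-i|\le4$ and $(j-1)N\le j'<jN$ are regular. Applying the claim $N$ times gives the inclusion required in Lemma~\ref{lem:perc}. The $E_{i,j}$ are $(\Delta+8)$-dependent and have probability at least $1-18\epsilon$, and $C_{i,n}$ is certain once $nNh\ge T$. Lemma~\ref{lem:perc}(a) completes the proof.
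\end{proof}

\section{Proof of Theorem~\ref{thm:robust}}\label{sec:robust}
We first give a criterion for draws that applies to any move set. We then show that hooks are the only jump sets that can fail it.

\subsection{A criterion for draws}
A set $K\subset\Z^2$ is \emph{independent} if no two of its sites differ by an element of $S$. It is a \emph{semikernel} if it is independent and every option of a site of $K$ has an option in $K$.

\begin{prop}\label{prop:criterion}
Let $S$ be a move set, and let $\ell$ be a linear functional with integer coefficients such that $\max_S\ell=-\min_S\ell>0$. If there is no semikernel $K$ with $0\in K\subset\{\ell\le0\}$, then the first conclusion of Theorem~\ref{thm:robust} holds for $S$.
\end{prop}

\begin{proof}
We claim that there is $n\ge2\max_{s\in S}|s|$, depending only on $S$ and $\ell$, with the following property. If $x\in\LL_T$ and all moves are legal from every site within distance $n$ of $x$, then some $y\in\LL_T$ satisfies $y\ge x$, $|y-x|\le n$ and $\ell(y-x)\ge1$.

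If not, take a counterexample for each large $n$ and set $K_n=(\LL_T-x)\cap\{y\ge0:|y|\le n\}$. Then $0\in K_n\subset\{\ell\le0\}$. The set $K_n$ is independent, and every option of a site $y\in K_n$ with $|y|\le n-2\max_S|s|$ has an option in $K_n$. A subsequential pointwise limit of the $K_n$ is a semikernel of the excluded kind. This proves the claim.

Apply Lemma~\ref{lem:gap} with $\Lambda=\LL_T$, $\zeta=\ell-t/(2n)$, $g=1/n$, $h=n$ and $w=1+\max_{|y|\le n}|\zeta(y)|$. Call a cell regular if all labels within distance $n+r$ of it are ordinary. Since $\ell$ takes both signs on $S$, it is not a multiple of $t$, so cells have bounded diameter. Regularity therefore has a fixed range of dependence, and its probability tends to $1$ as $p\to0$.

For $y^+$ take the site given by the claim; it satisfies $\zeta(y^+-x)\ge1/2$. For $y^-$, choose $s\in S$ minimizing $\ell$ and take an option of $x+s$ in $\LL_T$. Then $\ell(y^--x)\le0$ and $t(y^--x)\ge2$, so $\zeta(y^--x)\le-1/n$. Thus \eqref{eq:drift} holds.

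Hence, with probability tending to $1$ as $p\to0$, uniformly in $T$ and in the perturbation, neither the origin nor any of its options lies in $\LL_T$, and all moves from the origin are legal. On this event $0\in\DD_T$. Now use \eqref{eq:horizon}.
\end{proof}

\subsection{Semikernels of jump sets}
For a jump set $S$, let $(a,0)$ and $(0,b)$ be its longest moves along the two axes, and put
\[
c=(a,b),\qquad\ell(x)=bx_1-ax_2 .
\]
We call $\ell(x)$ the \emph{level} of $x$. We have $S\subset[0,a]\times[0,b]$ and $\max_S\ell=-\min_S\ell=ab$. Define $\theta\in\N^2$ by
\[
\theta_1=\min\{i\ge0:(i,b)\notin S\},\qquad\theta_2=\min\{j\ge0:(a,j)\notin S\}.
\]
For a hook $\mathcal H(\theta,\tau)$ this recovers $\theta$, and $c=\tau\theta$.

\begin{lemma}\label{lem:corner}
Let $K$ be an independent set containing $0$. Suppose that each of $(1,0),\dots,(a,0)$ has an option in $K\cap\{\ell\le0\}$. Then $c\in K$, $\theta\le c$ and $\ell(\theta)\ge0$. If $\ell(\theta)=0$, then $c-\theta\in K$ and $\theta\notin S$.
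\end{lemma}

\begin{proof}
The only option of $(a,0)$ of level at most $0$ is $c$. So $c\in K$, whence $c\notin S$ and $\theta\le c$.

If $\theta_1=a$, let $y=0$. Otherwise let $y\in K\cap\{\ell\le0\}$ be an option of $(a-\theta_1,0)$; this is not $c$, because $(\theta_1,b)\notin S$. In both cases $y_1\ge a-\theta_1$ and $0\le y_2\le b$, and $\ell(y)\le0$ gives $y_1\le a$. So $z=c-y$ is non-zero and $0\le z\le(\theta_1,b)$. By independence, $z\notin S$. Since $(\theta_1-1,b)$ and $(a,\theta_2-1)$ belong to the jump set $S$, it follows that $z_1=\theta_1$ and $z_2\ge\theta_2$. Therefore
\[
\ell(\theta)\ge\ell(z)=-\ell(y)\ge0 ,
\]
and $\ell(\theta)=0$ forces $z=\theta$.
\end{proof}

To prove Theorem~\ref{thm:robust}, suppose that Proposition~\ref{prop:criterion} applies to neither $\ell$ nor $-\ell$. We show that $S$ is a hook. There are semikernels $K\subset\{\ell\le0\}$ and $K'\subset\{\ell\ge0\}$, both containing $0$. Lemma~\ref{lem:corner} for $K$ gives $\ell(\theta)\ge0$. The same lemma for $K'$, with the coordinates exchanged, gives $\ell(\theta)\le0$. So $\ell(\theta)=0$, $\theta\notin S$, and $c=\tau\theta$ for some real $\tau\ge1$. By the definition of $\theta$,
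\[
S=\{s\ne0:\ 0\le s\le c,\ s\not\ge\theta\}.
\]

It remains to see that $\tau$ is an integer. If $x\in K$ has level $0$, then Lemma~\ref{lem:corner} for $K-x$ shows that $x+c$ and $x+c-\theta$ lie in $K$. With $j=\lfloor\tau\rfloor$, both $j(c-\theta)$ and $(j-1)c$ therefore lie in $K$. Their difference is $(\tau-j)\theta$, which belongs to $S$ unless $\tau=j$. So $\tau=j$. \qed

\section{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:converse}}\label{sec:hooks}
By Theorem~\ref{thm:robust}, it remains to treat the trapping game for a hook $S=\mathcal H(\theta,\tau)\ne S_1$. Here $\Z\theta$ is a semikernel, so the losing player cannot force any drift in the absence of traps. We show that isolated traps supply the drift: they never cost her any ground (\S\ref{subsec:noloss}), and those on her own line gain her some (\S\ref{subsec:gain}).

We keep the notation $a,b,c,\ell$. The set $\LL_T$ is independent and consists of open sites. Every open option of a site $y\in\LL_T$ has an option in $\LL_T$, which we call a \emph{reply} to it. A reply lies within distance $\rho=2(a+b)$ of $y$. Put $r=(a+b+2)\rho$, and call a site \emph{clear} if there is no trap within distance $r$ of it.

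\subsection{An isolated trap causes no loss of level}\label{subsec:noloss}
\begin{lemma}\label{lem:noloss}
Let $x\in\LL_T$ be clear, and suppose that at most one trap lies within distance $6r$ of $x$. Then there is a clear $x'\in\LL_T$ with $x'\ge x$, $0<|x'-x|\le5r$ and $\ell(x')\ge\ell(x)$.
\end{lemma}

\begin{proof}
Starting from a site $y\ge x$ of $\LL_T$ within distance $r$ of $x$, we build a \emph{chain} in $\LL_T$ as follows. From the current site $y$, pass to a reply to $y+(a,0)$. Such a step has the form
\begin{equation}\label{eq:greedy}
y\ \longmapsto\ y+c+(i,-j),\qquad i,j\ge0,
\end{equation}
and raises the level by $bi+aj\ge0$. It is available except possibly at one site $x^*$, for which $x^*+(a,0)$ is the trap. From $x^*$, pass instead to a reply to $x^*+(a-1,0)$ if $a\ge2$, or to $x^*+(1,1)$ if $a=1$. In the latter case $\tau=1$, and $b\ge2$ because $S\ne S_1$, so $(1,1)\in S$. Stop the chain at its first site at distance more than $4r$ from $x$.

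It suffices to find a chain all of whose levels are at least $\ell(x)$. Indeed, its first site at distance more than $r$ from $x$ and its last site are more than $2r$ apart, and both are within distance $5r$ of $x$. One of them is therefore clear.

\emph{Case $\tau=1$.} Here $S=\{0\le s\le c\}\setminus\{0,c\}$. Start the chain at $x$, and suppose that it steps from $x^*$ to $x^*+z$ with $\ell(z)<0$. If $a\ge2$, then $0\le z_2\le b$ and hence $z_1<a$. So $z\in S$, contradicting independence. If $a=1$, then $z=(1,1)+s$ with $s\in S$, and $\ell(z)<0$ forces $s=(0,b)$. Thus $x^*+z=y+c$, where $y=x^*+(0,1)$ is open. Since $c-S=S$, every option of $y$ has the option $y+c\in\LL_T$, and so lies in $\WW_T$. Hence $y\in\LL_T$, which is impossible because $y$ is an option of $x^*$.

\emph{Case $\tau\ge2$.} Now $a\ge2$, and the step from $x^*$ lowers the level by at most $b$. Starting at $x$, pass repeatedly to any reply of strictly higher level, until this has been done $b$ times or is no longer possible. All options involved are open, as $x$ is clear. If we succeed $b$ times, any chain from the site reached will do.

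Otherwise we reach $y\in\LL_T$ with $\ell(y)\ge\ell(x)$ and no reply of higher level. Lemma~\ref{lem:corner} for $\LL_T-y$ shows that $y'=y+c-\theta\in\LL_T$, and $\ell(y')=\ell(y)$. Start one chain at $y$ and one at $y'$. If either avoids $x^*$, we are done. If not, \eqref{eq:greedy} gives
\[
x^*=y+nc+(i,-j)=y'+n'c+(i',-j')
\]
for some non-negative integers $n,n',i,i',j,j'$. Then $i-i'\equiv-\theta_1\pmod a$. As $0<\theta_1<a$, at least one of $i$ and $i'$ is positive. So $\ell(x^*)\ge\ell(y)+b$, and either chain will do.
\end{proof}

\subsection{A trap on the current line causes a gain}\label{subsec:gain}
Let $q=\lceil1/p\rceil$, with $p$ so small that $q\ge30r$, and let $w=6r(a+b)$. A \emph{slot} is a set of the form $\{jq\le t<(j+1)q\}$. For $m\in\ell(\Z^2)$, the line $\{\ell=m\}$ is a union of $\gcd(a,b)$ cosets of $\Z c$. Call a slot \emph{$m$-useful} if each of these cosets contains a trap in the middle third of the slot, and the slot has no trap with $0<|\ell-m|\le w$. This event concerns $O(q)$ sites, and each coset has at least $q/(3(a+b))-1$ sites in the middle third. Its probability is therefore at least some $\sigma=\sigma(S)>0$, and different slots are independent.

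We apply Lemma~\ref{lem:gap} to the set $\Lambda$ of clear sites of $\LL_T$, with $\zeta=\ell$, $g=1$ and $h=(N+1)q$. Call $Q_{i,j}$ regular if
\begin{enumerate}[(R1)]
\item the traps in the cells $Q_{i',j'}$ with $|i'-i|\le2$ and $|j'-j|\le2$ are pairwise more than $12r$ apart;
\item for each level $m$ occurring in $Q_{i,j}$, any $N$ consecutive slots within rows $j$ and $j+1$ include an $m$-useful one.
\end{enumerate}
These events are $4$-dependent, and each fails with probability $O(Np+N(1-\sigma)^N)$. This is as small as we wish if we first take $N$ large and then $p$ small.

Let $x\in\Lambda$ lie in a regular cell, and let $m=\ell(x)$. One of the $N$ slots following that of $x$ is $m$-useful. By (R1), we may apply Lemma~\ref{lem:noloss} repeatedly until the level exceeds $m$ or we enter that slot. In the first case we have found $y^+$.

In the second case we have a site $y\in\LL_T$ of level $m$ in the first $5r$ generations of the slot. From $y$, take steps of the form \eqref{eq:greedy}. The options they use have level greater than $m$, so they are open as long as they remain in the slot and have level at most $m+w$. While the level stays equal to $m$, the sites visited are $y,y+c,y+2c,\dots$, and none of them is a trap. So we reach a site $y'$ of higher level at most $\rho$ generations after the middle third ends. Continue to the first site $y''$ with $|y''-y'|>2r$. These steps stay within distance $3r$ of the last site of level $m$, so they are all available. By (R1), one of $y'$ and $y''$ is clear, and we take it as $y^+$.

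In both cases $y^+$ satisfies \eqref{eq:drift}. Exchanging the coordinates replaces $S$ by another hook and $\ell$ by $-\ell$, and so gives $y^-$. By Lemma~\ref{lem:gap}, with probability tending to $1$ as $p\to0$, uniformly in $T$, neither the origin nor any of its options is in $\Lambda$. With probability tending to $1$ all these sites are clear as well, and then $0\in\DD_T$. Theorem~\ref{thm:all} follows from \eqref{eq:horizon}. \qed

\subsection{Proof of Corollary~\ref{cor:converse}}
The move set is $\mathcal H((2,1),1)$, so Theorem~\ref{thm:all} gives draws. Take the generations as layers, with $m=3$ and $\phi(x)=x+c$, where $c=(2,1)$. The assumptions hold because moves advance one or two generations and $c-S=S$. The map $\ell(x)=x_1-2x_2$ is a bijection from three consecutive generations onto $\Z$. It identifies $\Gamma$ with the graph on $\Z$ in which integers at distance $1$ or $2$ are adjacent. The hard-core model on this graph is a one-dimensional finite-range model whose transfer matrix, on the states $00,01,10$, is primitive. Its Gibbs measure is therefore unique. \qed

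\section{Proof of Theorem~\ref{thm:largek}}\label{sec:largek}
We have $|S_k|=k(k+3)/2\le2k^2$. If $(1-p)k^2<1/2$, the expected number of open paths of $n$ moves from the origin tends to $0$, so there are no draws.

Now let $\lambda=(1-p)k^2$ be large. The argument of \S\ref{subsec:motivation} used two particular options, which are now likely to be traps. We show instead that, in the absence of drift, the replies form an improbably long antichain. Here an antichain is a set of sites no two of which are comparable coordinatewise.

Let $\zeta(x)=x_1-x_2$ and $m=2\lceil k\lambda^{-2/5}\rceil$. Since $\lambda\le k^2$, we have $\lambda^{2/5}/4\le k/m\le\lambda^{2/5}/2$. For large $\lambda$ it follows that $k\ge20m$ and that $J=\lfloor k/(10m)\rfloor\ge\lambda^{2/5}/50$.

\begin{lemma}\label{lem:antichain}
Let $0\in\LL_T$. Suppose that every $m\times m$ square of sites in $[0,k]^2$ contains an open site, and that $[0,k)\times(k-3m,k+m)$ contains no antichain of $J$ open sites. Then some reply to an option of $0$ has $\zeta\ge m$.
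\end{lemma}

\begin{proof}
Suppose that all replies have $\zeta<m$. Choose an open option in $[k-2m,k-m)\times[0,m)$, and let $y$ be a reply to it. Then $y_1\ge k-2m$, so $y_2>k-3m$.

For $s\in\{5m,10m,\dots,5Jm\}$, choose an open option in $[s,s+m)\times[0,m)$, and let $z$ be a reply to it. Then $z_1\ge s$ and $z_2<k+m$. As $z$ is not an option of $0$,
\begin{equation}\label{eq:z}
k<z_1+z_2<s+2m+k .
\end{equation}
Adding $z_1-z_2<m$ and using $s\le k/2$, we get $z_1<3k/4+3m/2\le y_1$. If $z_2\le y_2$, then $y$ would be an option of $z$, because $t(y)\le2k$ and $t(z)>k$. So $z_2>y_2>k-3m$, and \eqref{eq:z} gives $z_1<s+5m$.

The $J$ values of $s$ thus give $J$ distinct sites of $\LL_T$ in $[5m,k/2+5m)\times(k-3m,k+m)$. They lie within distance $k$ of each other and $\LL_T$ is independent, so they form an antichain. This is a contradiction.
\end{proof}

Tile $\Z^2$ by squares of side $m/2$. Every $m\times m$ square contains a tile, and a tile has no open site with probability at most $e^{-(1-p)m^2/4}\le e^{-\lambda^{1/5}}$. Every translate of the rectangle in Lemma~\ref{lem:antichain} is contained in a \emph{strip} $[ik,(i+2)k)\times[jm,(j+5)m)$ with $i,j\in\Z$. An antichain is determined by the sets of its first and second coordinates. So, for large $\lambda$, a strip contains an antichain of $J$ open sites with probability at most
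\[
\binom{2k}{J}\binom{5m}{J}(1-p)^J\le\Big(\frac{10e^2km(1-p)}{J^2}\Big)^J=\big(O(\lambda^{-1/5})\big)^J\le e^{-J}.
\]

Apply Lemma~\ref{lem:gap} with $\Lambda=\LL_T$, $g=m$, $w=2k$ and $h=3k$. Call a cell regular if every tile within distance $3k$ of it has an open site, and no strip, or mirror image of a strip in the diagonal, within that distance contains an antichain of $J$ open sites. Lemma~\ref{lem:antichain} and its mirror image give \eqref{eq:drift}. The range of dependence is an absolute constant and $w/g\le\lambda^{2/5}$, while a cell is irregular with probability $O(\lambda^{4/5}e^{-\lambda^{1/5}})$, uniformly in $k$.

Hence for $\lambda\ge\lambda_0(\delta)$ the following holds with probability at least $1-\delta$: the origin has an open option, and $\LL_T$ has no site with $|\zeta|\le2k$ and $1\le t\le2k$. This event is independent of the label of the origin. On it, no option of the origin is in $\LL_T$ and some option is not in $\WW_T$, so the origin is in $\DD_T$ if it is open. Now use \eqref{eq:horizon}. \qed

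\section{Proof of Theorem~\ref{thm:maxwell}}\label{sec:maxwell}
The local densities of the outcomes obey a deterministic recursion up to a small error (\S\ref{subsec:equations}). We show that under this recursion a wide region with densities near $(\alpha,\beta)$ expands, whatever surrounds it (\S\ref{subsec:invasion}--\S\ref{subsec:block}). Such regions appear by chance next to the horizon, and Lemma~\ref{lem:perc}(b) carries them to the origin (\S\ref{subsec:conclusion}).

\subsection{The approximate recursion}\label{subsec:equations}
Fix a horizon $T$. Let $\A$ denote averaging over the \emph{window} $\{(y,t):|y-x|\le R\}$ of $(x,t)$, and put
\[
u=\A\mathbf 1_{\LL_T},\qquad v=\A\mathbf 1_{\LL_T\cup\DD_T},\qquad\bar u(x,t)=\frac1k\sum_{j=1}^ku(x,t+j),\qquad\bar v(x,t)=\frac1k\sum_{j=1}^kv(x,t+j).
\]
Note that $0\le u\le v\le1$. Condition on the arrows from all generations later than $t<T$. The outcomes in generation $t$ are then independent. A site is in $\LL_T$ with probability $f(\bar v)$, and in $\LL_T\cup\DD_T$ with probability $f(\bar u)$. Call a site \emph{$\eta$-accurate} if
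\begin{equation}\label{eq:accurate}
|u-\A f(\bar v)|\le\eta\qquad\text{and}\qquad|v-\A f(\bar u)|\le\eta
\end{equation}
hold there. By Hoeffding's inequality, this fails with conditional probability at most $4e^{-4\eta^2R}$.

The arguments of \S\ref{subsec:invasion}--\S\ref{subsec:block} are deterministic. We group generations into \emph{epochs} of $k$ consecutive generations, numbered in the direction of the computation, so that epoch $j+1$ consists of the $k$ generations just before those of epoch $j$. A statement \emph{holds on $I$} in an epoch if it holds at all sites $(x,t)$ of that epoch with $x/R\in I$. We write $(u,v)\preceq(u',v')$ if $u\le u'$ and $v\ge v'$. We extend $f$ continuously to $\mathbb R$ by making it constant on each side of $[0,1]$. The letters $a,b$ no longer refer to a move set.

\subsection{Invasion}\label{subsec:invasion}
Let $\gamma$ be a fixed point of $f\circ f$, and let $A\in(\gamma,1]$ satisfy
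\begin{equation}\label{eq:strictmax}
M(s)<M(\gamma)\qquad\text{for all }s\in(\gamma,A].
\end{equation}
A \emph{profile} is a pair $\Theta=(U,V)$ of functions from $\mathbb R$ to $[-1,2]$, with $U$ non-increasing and $V$ non-decreasing. Let $\K$ denote convolution with the uniform density on $[-1,1]$. Given $a,b,\eta$, define
\[
\varphi(s)=\max\{a,f(s)+2\eta\},\qquad\psi(s)=\min\{b,f(s\wedge A)-2\eta\},\qquad\T(U,V)=\big(\K\varphi(V),\K\psi(U)\big).
\]
The operator $\T$ preserves $\preceq$ and commutes with translations. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:barrier}
Assume \eqref{eq:strictmax}. There are $(a,b)$ arbitrarily close to $(\gamma,f(\gamma))$, and $\eta>0$, with
\begin{equation}\label{eq:ab}
\gamma<a<A,\qquad f(b)+2\eta<a,\qquad b<f(a)-2\eta,
\end{equation}
for which there exist $n\in\N$ and profiles $(\Theta_j)_{j\ge n}$ such that
\begin{enumerate}[\rm(i)]
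\item $(a,b)\preceq\Theta_{j+1}=\T\Theta_j\preceq\Theta_j$;
\item on $(-\infty,-n)$, $\Theta_n$ equals the constant $\T^n(2,-1)$;
\item for every $y$, we have $\Theta_j=(a,b)$ on $[-y,\infty)$ for all large $j$.
\end{enumerate}
\end{lemma}

Working one generation at a time, we see from \eqref{eq:accurate} and \eqref{eq:ab} that the following holds.
\begin{enumerate}
\item[(C)] If $(u,v)\preceq(a,b)$ on $I$ in one epoch and the next epoch is $\eta$-accurate on $I$, then $(u,v)\preceq(a,b)$ on $I^{-k}$ in the next epoch.
\end{enumerate}
Over a longer time, the interval grows.

\begin{lemma}\label{lem:invasion}
Let $a,b,\eta$ be as in Lemma~\ref{lem:barrier}. There is $N$ such that the following holds for all large $R$ and all functions $u,v$ with values in $[0,1]$. Suppose that $(u,v)\preceq(a,b)$ in epoch $0$ on an interval $I$ of length at least $2kN$, and that
\begin{equation}\label{eq:capped}
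u\le\A f(\bar v)+\eta,\qquad v\ge\A f(\bar u\wedge A)-\eta
\end{equation}
on $I^{+(kN+1)}$ in epochs $1,\dots,N$. Then $(u,v)\preceq(a,b)$ on $I^{+1}$ in epoch $N$.
\end{lemma}

\begin{proof}
Let $\Theta=(U,V)$ be a profile with $\T\Theta\preceq\Theta$, evaluated at $x/R$. Suppose that $(u,v)\preceq\Theta$ on an interval $I'$ in one epoch, and that \eqref{eq:capped} holds on $I'$ in the next. We claim that $(u,v)\preceq\T\Theta$ on $(I')^{-k}$ in the next epoch. On monotone functions with values in $[-1,2]$, the averages $\A$ and $\K$ differ by $O(1/R)$, which is at most $\eta$ for large $R$. So in the first generation to be computed we have, on $(I')^{-1}$,
\[
u\le\A f(V)+\eta\le\A\varphi(V)-\eta\le\K\varphi(V),
\]
and likewise $v\ge\K\psi(U)$. Since $\T\Theta\preceq\Theta$, we may repeat this for the remaining $k-1$ generations. This proves the claim.

Choose $N\ge n$ such that $\Theta_N=(a,b)$ on $[-kn-n-1,\infty)$, and shift coordinates so that $I=[0,y]$. Apply the claim to the constant profile $(a,b)$, and to the decreasing sequence of constant profiles $\T^j(2,-1)$. In epoch $n$ this gives $(u,v)\preceq(a,b)$ on $I^{-kn}$ and $(u,v)\preceq\T^n(2,-1)$ on $I^{+(kN+1-kn)}$. By (i) and (ii) of Lemma~\ref{lem:barrier},
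\[
(u,v)\preceq\Theta_n(\,\cdot-kn-n)\qquad\text{on }[kn-kN-1,\,y-kn]\text{ in epoch }n .
\]
After $N-n$ further applications of the claim, we get $(u,v)\preceq\Theta_N(\,\cdot-kn-n)=(a,b)$ on $[-1,y-kN]$ in epoch $N$. By reflection, the same bound holds on $[kN,y+1]$. These two intervals cover $I^{+1}$.
\end{proof}

\subsection{Where several generations are needed}
If $\alpha<\beta$, then \eqref{eq:strictmax} holds for $\gamma=\alpha$ only when $A<\beta$. So we must keep $u$ strictly below $\beta$. For $k=1$ the recursion does not do this, since it is solved by taking $u=v=\alpha$ and $u=v=\beta$ in alternate generations.

\begin{lemma}\label{lem:frustration}
Let $k\ge2$ and $\alpha<\beta$. There is $\delta_0\in(0,\beta-\alpha)$ with the following property. If all sites $(y,s)$ with $|y-x|\le2R$ and $t\le s\le t+2k$ are $\delta_0$-accurate and satisfy $u\le v\le\beta+\delta_0$, then $u(x,t)\le\beta-\delta_0$.
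\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta_0\to0$. All $o(1)$ terms refer to this sequence and are uniform in $y$. Let $Y=\{y:|y-x|\le R\}$.

Since $u\le\beta+o(1)$, accuracy gives $v(y,t+j)\ge\alpha-o(1)$ for $y\in Y$ and $1\le j\le k$. Hence $f(\bar v(y,t))\le\beta+o(1)$ on $Y$. The average of this quantity over $Y$ is at least $\beta-o(1)$, because $u(x,t)\ge\beta-o(1)$. As $f$ is strictly decreasing on $[0,1]$, we get $\bar v(y,t)\le\alpha+o(1)$ on a set $Y'\subset Y$ with $|Y'|/|Y|\to1$. Together with the lower bound on $v$, this yields
\begin{equation}\label{eq:low}
u(y,t+j)\le v(y,t+j)\le\alpha+o(1)\qquad(y\in Y',\ 1\le j\le k).
\end{equation}
Since $k\ge2$, it follows for $y\in Y'$ that
\[
\bar u(y,t+1)\le\frac{(k-1)\alpha+\beta}{k}+o(1)\le\frac{\alpha+\beta}2+o(1).
\]
Fix $y_0\in Y'$. A proportion at least $1/2-o(1)$ of its window lies in $Y'$, and $\bar u(\cdot,t+1)\le\beta+o(1)$ on the rest. So
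\[
v(y_0,t+1)\ge\tfrac12f\big(\tfrac{\alpha+\beta}2\big)+\tfrac12\alpha-o(1).
\]
As $f((\alpha+\beta)/2)>f(\beta)=\alpha$, this contradicts \eqref{eq:low}.
\end{proof}

\subsection{Expansion of a region with densities near $(\alpha,\beta)$}\label{subsec:block}
We use Lemmas~\ref{lem:barrier} and \ref{lem:invasion} twice. The first use is for the pair $(v,u)$, with $\gamma=\beta$ and $A=1$, and gives constants $a_1,b_1,\eta_1,N_1$. If $\alpha<\beta$ we require $a_1\le\beta+\delta_0$. The second is for the pair $(u,v)$ with $\gamma=\alpha$, where $A=\beta-\delta_0$ if $\alpha<\beta$ and $A=1$ otherwise. It gives $a_2,b_2,\eta_2,N_2$. In both cases \eqref{eq:strictmax} follows from the hypothesis of the theorem. Consider the properties
\[
\text{(I)}\quad v\le a_1,\ u\ge b_1;\qquad\qquad\text{(II)}\quad u\le a_2,\ v\ge b_2 .
\]
Together they say that $(u,v)$ lies in $\mathcal R=[b_1,a_2]\times[b_2,a_1]$. This rectangle contains $(\alpha,\beta)$ in its interior and can be made as small as we like. Let $\eta$ be the least of $\eta_1$, $\eta_2$ and (if $\alpha<\beta$) $\delta_0$. Put
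\[
B=100k(N_1+N_2),\qquad H=3+(4BN_1+2B)N_2 .
\]

\begin{lemma}\label{lem:block}
Let $R$ be large. Suppose that $(u,v)\in\mathcal R$ on $[-B,B]$ in epoch $0$, and that epochs $1,\dots,H$ are $\eta$-accurate on $[-6B,6B]$. Then $(u,v)\in\mathcal R$ on $[-2B,2B]$ in epoch $H$.
\end{lemma}

\begin{proof}
All epochs mentioned are at most $H$. When $A=1$, accuracy implies \eqref{eq:capped}. So by Lemma~\ref{lem:invasion}, property (I) holds in epoch $iN_1$ on $[-B-i,B+i]\cap[-5B,5B]$. By (C), it holds on $[-0.9B,0.9B]$ in every epoch, and on $[-4B,4B]$ from epoch $4BN_1$ on.

Now let $A$ take its value from the second use. By Lemma~\ref{lem:frustration}, or trivially if $\alpha=\beta$, we have $u\le A$ on $[-0.8B,0.8B]$ from epoch $3$ on, and on $[-3B,3B]$ from epoch $4BN_1+2$ on. Hence \eqref{eq:capped} holds on $[-0.7B,0.7B]$ from epoch $4$ on, and on $[-2.9B,2.9B]$ from epoch $4BN_1+3$ on.

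By (C), property (II) holds on $[-B/2,B/2]$ in epoch $3$. By Lemma~\ref{lem:invasion}, it holds there in every epoch $3+iN_2$. From $i=4BN_1$ onwards, each further application of that lemma extends the interval by $1$ at each end, until it is $[-2B,2B]$, and then maintains it. This takes fewer than $2B$ applications.
\end{proof}

\subsection{Concluding the proof}\label{subsec:conclusion}
Take $T=nHk+k+2$. Let $C_{i,j}$ be the event that $(u,v)\in\mathcal R$ at all sites with $|x-iBR|\le BR$ and $jHk<t\le jHk+k$. Let $E_{i,j}$ be the event that all sites with $|x-iBR|\le6BR$ and $(j-1)Hk<t\le jHk$ are $\eta$-accurate. Lemma~\ref{lem:block} gives the inclusion required in Lemma~\ref{lem:perc}.

Let $\F_j$ be generated by the arrows from generations later than $jHk$. Given $\F_j$, the event $E_{i,j}$ fails with probability $O(Re^{-4\eta^2R})$, and depends only on the arrows from sites with $|x-iBR|\le(6B+Hk+2)R$. The event $C_{i,n}$ also depends only on arrows from such sites. So the range of dependence $\Delta$ does not depend on $R$.

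We next show that $\Prob[C_{i,n}]\ge\sigma$ for some $\sigma>0$ that may depend on $R$ but not on $n$. Say that a site has type 1 if it has no arrows. Say that it has type 2 if it has arrows and they all lead to sites of type 1 below the horizon, and type 3 if it has arrows and they all lead to $\DD_T$. In the normal game these types lie in $\LL_T$, $\WW_T$ and $\DD_T$ respectively; in the mis\`ere game the first two are exchanged. A site of generation $T-1$ has each of the types 1 and 3 with positive probability. If the window of $(x,t+1)$ contains sites of types 1 and 3, then $(x,t)$ has each of the three types with conditional probability bounded below by a positive constant. So any pattern of period $2R+1$ that uses all three types occurs with positive probability on a given bounded interval, in each of the generations $T-2,\dots,T-k-1$. Such a pattern can be chosen to give $(u,v)=(\alpha,\beta)+O(1/R)$, which lies in $\mathcal R$ for large $R$.

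By Lemma~\ref{lem:perc}(b), for every $\delta>0$ and all large $R$, we have $\Prob[C_{0,0}]\ge1-\delta$ for all large $n$. On $C_{0,0}$, the value of $(\bar u,\bar v)$ at the origin lies in $\mathcal R$. Moreover,
\[
\Prob[0\in\LL_T]=\E f(\bar v(0,0)),\qquad\Prob[0\notin\WW_T]=\E f(\bar u(0,0)).
\]
Let $n\to\infty$ using \eqref{eq:horizon}, and then let $R\to\infty$. As $\delta$ and $\mathcal R$ are arbitrarily small, $\Prob[0\in\LL]\to f(\beta)=\alpha$ and $\Prob[0\notin\WW]\to f(\alpha)=\beta$. \qed

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}
\subsection{Poisson offspring}
Here $f(u)=e^{-\lambda u}$. Let $m$ be the fixed point of $f$. Then $|f'(m)|=\lambda m$ and $\lambda me^{\lambda m}=\lambda$, so $|f'(m)|<1$ for $\lambda<e$ and $|f'(m)|>1$ for $\lambda>e$.

For $\lambda\le e$ the tree has no draws \cite{HM}, so $m$ is the only fixed point of $f\circ f$ and the only maximizer of $M$. For $\lambda>e$, the function $(f\circ f)''=\lambda^3(\lambda f-1)\,f\cdot(f\circ f)$ has at most one zero, so $f\circ f$ has at most three fixed points. Since $(f\circ f)'(m)>1$, it has exactly three, and the signs of $f(f(s))-s$ on the four complementary intervals are $+,-,+,-$. By \eqref{eq:M}, the maximizers of $M$ are the smallest and largest fixed points. In both cases Theorem~\ref{thm:maxwell} gives convergence to the tree probabilities. In particular, there are draws for $\lambda>e$ and large $R$.

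It remains to exclude draws for $\lambda<e$ and large $R$. Choose $\kappa<1$ and an open interval $I\ni m$ on which $|f'|\le\kappa$. The images of $[0,1]$ under the iterates of $f$ shrink to $\{m\}$. By \eqref{eq:accurate} and continuity, there are therefore $\eta>0$ and $K$, independent of $R$, such that $\bar u(x,t),\bar v(x,t)\in I$ whenever all sites $(y,s)$ with $|y-x|\le KR$ and $t<s\le t+K$ are $\eta$-accurate.

Let $d_s$ be the probability that a site of generation $T-s$ is in $\DD_T$. It is non-increasing in $s$, and for $s>K$,
\[
d_s=\E\big[f(\bar u)-f(\bar v)\big]\le\kappa\,\E[\bar v-\bar u]+O(Re^{-4\eta^2R})\le\kappa\,d_{s-k}+O(Re^{-4\eta^2R}).
\]
So $d_R$ is exponentially small in $R$.

Tile the board by rectangles of width $R^2$ and height $R$. Call a rectangle bad if it contains a site $(x,t)\in\DD_{t+R}$. These events are $2$-dependent and have probability at most $R^3d_R$. By counting paths, for large $R$ there is almost surely no infinite path of distinct bad rectangles, each touching the next. But every drawn site has an arrow to a drawn site, so a draw would give such a path.

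\subsection{An example in which the tree and the plane disagree}
For $n\ge4$, let $\chi(0)=n^{-3}$ and $\chi(2)=\chi(n)=(1-n^{-3})/2$. Write $f_n,F_n,M_n$ for the corresponding functions. We have $1-f_n(u)\le nu$ and $G(s)\le n^{-3}+s^2$. At $u=2n^{-3}$ this gives $f_n(f_n(u))\le n^{-3}+4n^{-4}\le u$. So the smallest fixed point of $f_n\circ f_n$ is at most $2n^{-3}$, and the largest is at least $1-2n^{-2}$. The draw probability on the tree thus tends to $1$ as $n\to\infty$.

Let $f_\infty(u)=(1-u)^2/2$ and $F_\infty(s)=\int_0^sf_\infty$. Then $f_n\to f_\infty$ and $f_n'\to f_\infty'$ uniformly on compact subsets of $(0,1]$, and $F_n\to F_\infty$ uniformly on $[0,1]$. Since $|f_\infty'|<1$ on $(0,1]$, the only fixed point of $f_\infty\circ f_\infty$ is $m=2-\sqrt3$. We have
\[
M_n(m)\to m^2-2F_\infty(m)=\tfrac{10}3-2\sqrt3>-\tfrac16 .
\]

Let $s_n$ be the smallest maximizer of $M_n$, so that $s_n'=f_n(s_n)$ is the largest. Suppose that $(s_n,s_n')\to(s,s')$ along a subsequence. If $s=0$, then $s'=1$, because $s_n=f_n(s_n')\ge(1-n^{-3})f_\infty(s_n')$. In that case $M_n(s_n)\to-F_\infty(1)=-1/6$, contradicting maximality. So $s'\ge s>0$, and therefore $s=s'=m$.

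For large $n$ we have $|f_n'|<1$ on a fixed neighbourhood of $m$, so the identity $|s_n-s_n'|=|f_n(s_n')-f_n(s_n)|$ forces $s_n=s_n'$. Theorem~\ref{thm:maxwell} then applies with $\alpha=\beta$, and the planar draw probability tends to $0$. \qed

\section{Appendix}\label{sec:appendix}
\subsection{Proof of Lemma~\ref{lem:perc}}
Consider independent oriented site percolation with parameter $q<1$, with steps from $(i,j)$ to $(i\pm1,j+1)$. Let $\xi_n$ be the set of $i$ such that $(i,n)$ can be reached from $(0,0)$ by a path whose sites after the first are open. Fix $q$ so close to $1$ that $\xi_n\ne\emptyset$ for all $n$ with probability at least $1-\delta/2$; see \cite{Durrett}. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, there is $\epsilon>0$ such that any $\Delta$-dependent family of events indexed by a subset of $\Z$ or $\Z^2$, each of probability at least $1-\epsilon$, stochastically dominates independent events of probability $q$.

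The event $C_{0,0}$ occurs if some path from $(0,0)$ ends at a site $(i,n)$ for which $C_{i,n}$ occurs, and $E_{i',j}$ occurs at each of its sites $(i',j)$ after the first. This proves (a).

In case (b), apply the domination successively for $j=n,\dots,1$. Given $\F_n$, the whole family $(E_{i,j})$ then dominates independent percolation. A set of more than $K$ integers contains at least $K/(\Delta+1)$ that are pairwise more than $\Delta$ apart. Hence, for every $K$,
\[
1-\Prob[C_{0,0}]\le\delta/2+\Prob[0<|\xi_n|\le K]+(1-\sigma)^{K/(\Delta+1)} .
\]
A set of at most $K$ sites has no open successor with probability at least $(1-q)^{2K}$, so $\sum_n\Prob[0<|\xi_n|\le K]\le(1-q)^{-2K}$. Choosing first $K$ and then $n$ large proves (b). \qed

\subsection{Proof of Lemma~\ref{lem:barrier}}
\emph{Choice of the constants.} The fixed points of $f\circ f$ are isolated. By \eqref{eq:M} and \eqref{eq:strictmax}, there is therefore $\gamma'\in(\gamma,A]$ such that $f(f(s))<s$ on $(\gamma,\gamma']$. Choose $a\in(\gamma,\gamma')$, then $b<f(a)$ with $f(b)<a$, and then $\eta$ so small that \eqref{eq:ab} holds and $f(f(s)-2\eta)+2\eta<s$ on $[a,\gamma']$. This ensures that
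\begin{equation}\label{eq:near}
\varphi(\psi(s))<s\qquad\text{for }s\in(a,\gamma'].
\end{equation}
We can make these choices with $(a,b,\eta)$ arbitrarily close to $(\gamma,f(\gamma),0)$. In this limit, $\varphi\circ\psi\to f\circ f$ uniformly on $[\gamma,A]$, and $|\psi'|\to|f'|\mathbf 1_{(\gamma,A)}$ boundedly and almost everywhere. Hence
\[
\Phi(s):=\int_a^s\big(\varphi(\psi(u))-u\big)|\psi'(u)|\,du\ \longrightarrow\ M(s\wedge A)-M(\gamma),
\]
uniformly in $s\ge\gamma'$. By \eqref{eq:strictmax}, we may thus also assume that
\begin{equation}\label{eq:far}
\Phi(s)<0\qquad\text{for all }s\ge\gamma'.
\end{equation}

\emph{The pinned iteration.} Define $\Theta_j=(a,b)$ on $[0,\infty)$ for every $j\ge0$. On $(-\infty,0)$, define $\Theta_0=(2,-1)$ and $\Theta_{j+1}=\T\Theta_j$. Since $\varphi\ge a$ and $\psi\le b$, these are profiles. By induction, $(a,b)\preceq\Theta_{j+1}\preceq\Theta_j$, and $\Theta_j=\T^j(2,-1)$ on $(-\infty,-j)$. Let $(U,V)$ be the pointwise limit. We claim that it equals $(a,b)$ everywhere.

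Put $P=\varphi(V)$, $Q=\psi(U)$, $\hat U=\K P$ and $\hat V=\K Q$. The functions $\hat U$ and $\hat V$ are continuous and monotone, and by dominated convergence they agree with $U$ and $V$ on $(-\infty,0)$. Let $s=U(-\infty)\ge a$. Letting the argument tend to $-\infty$, we find that $V(-\infty)=\psi(s)$ and $s=\varphi(\psi(s))$. Because the kernel of $\K$ is even, Fubini's theorem gives
\begin{equation}\label{eq:identity}
\int\hat U\,dQ=\int P\,d\hat V .
\end{equation}
The function $\hat V$ increases from $\psi(s)$ to $b=\psi(a)$, and $\hat V\le V$, so $P\le\varphi(\hat V)$. The right side of \eqref{eq:identity} is therefore at most
\[
\int_{\psi(s)}^{\psi(a)}\varphi(v)\,dv=\int_a^s\varphi(\psi(u))\,|\psi'(u)|\,du .
\]
The function $Q$ equals $\psi(\hat U)$ on $(-\infty,0)$ and $\psi(a)$ on $[0,\infty)$. So the left side of \eqref{eq:identity} equals
\[
\int_{\hat U(0)}^su\,|\psi'(u)|\,du+\hat U(0)\big(\psi(a)-\psi(\hat U(0))\big)\ \ge\ \int_a^su\,|\psi'(u)|\,du .
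\]
Hence $\Phi(s)\ge0$. By \eqref{eq:near} and \eqref{eq:far}, we must have $s=a$. Then $V(-\infty)=b$, and the claim follows by monotonicity.

\emph{Removing the pin.} The inequalities in \eqref{eq:ab} are strict, so $\varphi=a$ near $b$ and $\psi=b$ near $a$. For each $y$ we have $\Theta_j(-y-1)\to(a,b)$. By monotonicity, $\T\Theta_j=(a,b)$ on $[-y,\infty)$ for all large $j$. This gives (iii). Taking $y=0$, it also gives an $n$ such that $\Theta_{j+1}=\T\Theta_j$ on all of $\mathbb R$ for $j\ge n$. Properties (i) and (ii) follow. \qed

\end{document}
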